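# A SHORT PROOF OF STRONG RIGIDITY FOR II₁ FACTORS ARISING FROM BERNOULLI ACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Popa's theorem that an isomorphism from a group measure space factor of a w-rigid group onto a corner of a Bernoulli factor of an ICC group comes from a conjugacy of the actions. Once one group algebra lies inside the other, we attach to the two actions an abelian algebra of operators on a subspace of $\ell^2(G)$. A weak limit shows that this algebra contains a non-zero Hilbert–Schmidt operator. A unit vector in the range of a minimal projection is then the required unitary, and it conjugates the groups and the Cartan subalgebras at the same time. The argument applies to all clustering actions.

## 0. Introduction.

Let $\sigma$ and $\rho$ be free ergodic measure preserving actions of countably infinite groups $G$ and $\Lambda$ on standard probability spaces $(X,\mu)$ and $(Y,\nu)$. Put $A=L^\infty(X)$, $B=L^\infty(Y)$, $M=A\rtimes_\sigma G$ and $M_0=B\rtimes_\rho\Lambda$. Denote by $u_g\in M$ and $v_s\in M_0$ the canonical unitaries. The strong rigidity theorem of Popa ([Po2]) describes all isomorphisms of $M_0$ onto corners of $M$, under a rigidity assumption on $\Lambda$ and an independence assumption on $\sigma$. We use the following conditions.

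$(*)$. $\Lambda$ has an infinite subgroup $H$ with the relative property (T) which is *wq-normal*: for every group $S$ with $H\subset S\subsetneq\Lambda$ there is $s\in\Lambda\setminus S$ with $sSs^{-1}\cap S$ infinite.

$(**)$. $G$ is ICC and $\sigma$ is a Bernoulli action, whose base is any non-trivial standard probability space.

Condition $(*)$ holds for all w-rigid groups, ICC or not, and for all groups in the class $w\mathcal T_0$ of ([Po2]). So the following statement contains (0.1 in [Po2]).

**0.1. Theorem (vNE Strong Rigidity).** *Assume $(*)$ and $(**)$. Let $\theta:M_0\simeq pMp$ be an isomorphism, with $p\in M$ a projection. Then $p=1$, and there exist a unitary $u\in M$, a character $\gamma$ of $G$, and isomorphisms $\delta:\Lambda\simeq G$, $\Delta:(Y,\nu)\simeq(X,\mu)$ such that, for all $s\in\Lambda$ and $b\in B$,*
$$\Delta\circ\rho_s=\sigma_{\delta(s)}\circ\Delta,\qquad \theta(bv_s)=\gamma(\delta(s))\,u\,(b\circ\Delta^{-1})\,u_{\delta(s)}\,u^*.$$

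The proof has two parts. A deformation/rigidity argument, due to Popa ([Po1]), moves $\theta(L(\Lambda))$ into $L(G)$. One then needs the following criterion, which is (0.7 in [Po2]) and takes up Sections 1–6 of that paper. The clustering property is recalled in 1.1. Bernoulli actions have it.

**0.2. Theorem (Criterion for Conjugacy of Actions).** *Assume that $\sigma$ is clustering and that $M_0=pMp$, with $p\in L(G)$ a projection and $L(\Lambda)\subset pL(G)p$. Then there exist a finite normal subgroup $\Sigma\subset G$, an $\mathrm{Ad}(G)$-invariant character $\kappa$ of $\Sigma$, an isomorphism $\delta:\Lambda\simeq G/\Sigma$ and a unitary $u\in pL(G)p$ such that:*

*$(i)$. $p=|\Sigma|^{-1}\sum_{k\in\Sigma}\overline{\kappa(k)}u_k$.*

*$(ii)$. $u^*Bu=A^\Sigma p$.*

*$(iii)$. $u^*v_su\in\mathbb T u_gp$ whenever $\delta(s)=g\Sigma$.*

*In particular $p$ is central in $L(G)$, $L(\Lambda)=L(G)p$, and the $2$-cocycle on $G/\Sigma$ defined by $\kappa$ is a coboundary. If $G$ is ICC, then $\Sigma=\{e\}$ and $p=1$.*

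Popa's proof of 0.2 first conjugates the Cartan subalgebras. This uses ultrapowers, uniform control of Fourier supports, multiple mixing of $\rho$, and intertwining and perturbation theorems. A second argument then turns the resulting orbit equivalence into a conjugacy. Vaes ([V]) streamlined the proof, keeping these two stages. They were extended, in order to treat embeddings, by Ioana (Theorem D and Section 7 in [I2]), Ioana–Popa–Vaes ([IPV]) and Boutonnet ([B]). The groups can also be conjugated by combining a lower bound on the *height* of the $v_s$ with a comultiplication argument (3.1 in [IPV], 4.1 in [KV]).

Our proof of 0.2 replaces both stages by one construction and uses none of these tools. Write $pL^2(M)=p\ell^2(G)\otimes L^2(A)$. Left multiplication by $B$ and right multiplication by $A$ generate an abelian von Neumann algebra $\mathcal Z$ on this space. We consider
$$\mathcal D=\{T\mid T\otimes 1\in\mathcal Z\},$$
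which equals $\ell^\infty(G)$ when the two decompositions coincide. If $b\in B$ is sent to infinity by $\Lambda$ and multiplied on the right by suitable elements of $A$, then its matrix entries converge weakly to constants. This produces a non-zero Hilbert–Schmidt operator in $\mathcal D$ (Section 2). Hence $\mathcal D$ has minimal projections. The groups $\Lambda$ and $G$ permute them from the left and from the right, and the theorem is read off from these two commuting actions (Section 3).

To our knowledge, this use of $\mathcal D$ is new. The following ingredients come from earlier work.

- Lemma 1.3 is a sequential form of (2.1, 2.4, 2.5 in [Po2]), and is proved here in full. Playing it against the commutativity of $B$, as in 2.2, is Popa's idea (proof of 3.2 in [Po2]).
- Expansions like $(2.3.1)$ underlie the height estimates of ([I2], [IPV]).
- Algebras generated by left and right multiplications are a classical tool for maximal abelian subalgebras; see e.g. ([NeSt]).
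- Section 4 is a condensed version of the deformation/rigidity argument of ([Po1]; see also [V], [I1]). We include it so that 0.1 is proved in full. The one change is that Gaussian hypercontractivity is used to keep $L(H)$ away from $A$, which treats all groups satisfying $(*)$ at once.

Sections 1–3 use only basic facts about von Neumann algebras. Section 4 quotes three standard results, stated in 4.1. The version of 0.1 for abstract malleable clustering actions is deduced in 4.5.

## 1. Clustering actions and remote sequences

We write $N=L(G)$, $\tau$ for the trace of $M$, and $\langle x,y\rangle=\tau(y^*x)$. The Fourier expansion of $x\in M$ is $x=\sum_g x(g)u_g$, with $x(g)\in A$. We put $x^\circ=x-E_N(x)$, so that $x^\circ(g)=x(g)-\tau(x(g))$.

**1.1. Definition.** Fix a weakly dense unital $*$-subalgebra $\mathcal A\subset A$. A von Neumann subalgebra $C\subset A$ is *remote* if, for each $a\in\mathcal A$, it contains $\sigma_g(a)$ for all but finitely many $g$. The action $\sigma$ is *clustering* if $\mathcal A$ can be chosen so that each $a\in\mathcal A$ satisfies $E_C(a)=\tau(a)1$ for some remote $C$.

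This retains only the first two conditions of (1.1 in [Po2]), so it covers all actions that are clustering in Popa's sense. For a Bernoulli action, take for $\mathcal A$ the functions of finitely many coordinates, and for $C$ the functions of the coordinates outside a finite set.

In Sections 1–3, $\sigma$ is clustering. Three facts follow at once from the definition:

- Translates $\sigma_g(C)$ of remote algebras are remote.
- An element lying in all remote algebras is a scalar.
- For $a,a'\in\mathcal A$ we have
$$\tau(a\sigma_g(a'))=\tau(a)\tau(a')\quad\text{for all but finitely many } g. \tag{1.1.1}$$

In particular $\sigma$ is mixing.

**1.2. Definition.** Let $P_C(x)=\sum_gE_C(x(g))u_g$. This is the orthogonal projection of $L^2(M)$ onto the closed span of $CN$. A sequence $(x_n)$ in $M$, bounded in operator norm, is

- *remote* if $\|x_n-P_C(x_n)\|_2\to0$ for every remote $C$;
- *escaping* if $\|x_n(g)\|_2\to0$ for every $g\in G$.

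Bounded sequences in $N$ are remote, and they are escaping if they tend weakly to $0$. The remote sequences in $A$ form a $G$-invariant $*$-algebra, and their weak limit points are scalars. If $(x_n)$ is remote, then so is each $(x_n(g))_n$. Hence the weak limit points of a remote sequence lie in $N$.

**1.3. Lemma.** *Let $(x_n)$, $(x_n')$ be remote sequences and $y\in M$.*

*$1^\circ$. If $y\in N$ and $(y_n)$ is a bounded sequence in $N$, then $(yx_ny_n)$ is remote.*

*$2^\circ$. If $(x_n)$ is also escaping, then $(x_ny)$ is remote.*

*$3^\circ$. $\langle y^\circ x_n,x_n'\rangle\to0$.*

*Proof.* Each assertion is linear in $y$. Since the sequences are bounded, each is also stable under $\|\cdot\|_2$-approximation of $y$. So we may take $y=u_h$ in $1^\circ$, and $y=au_h$ with $a\in\mathcal A$ in $2^\circ$ and $3^\circ$.

$1^\circ$. We have $u_hCNy_n\subset\sigma_h(C)N$, and $\sigma_h$ permutes the remote algebras.

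$2^\circ$. Let $C$ be remote and let $F$ be the finite set of $g$ with $\sigma_g(a)\notin C$. Since $x_ny=\sum_gx_n(g)\sigma_g(a)u_{gh}$,
$$\|x_ny-P_C(x_ny)\|_2^2\le\|a\|^2\Big(\|x_n-P_C(x_n)\|_2^2+\sum_{g\in F}\|x_n(g)\|_2^2\Big)\to0 .$$

$3^\circ$. By $1^\circ$ we may assume $h=e$. Choose a remote $C$ with $E_C(a^\circ)=0$. Then $P_C\,a^\circ P_C=0$, and both sequences are asymptotically in the range of $P_C$. Q.E.D.

**1.4. Corollary.** *If $(V_n)$ is a bounded sequence in $N$ tending weakly to $0$, then $(V_nyV_n^*)$ is remote for every $y\in M$.*

*Proof.* Apply $2^\circ$ and then $1^\circ$. Q.E.D.

## 2. An abelian algebra associated to a pair of actions

In this section and the next we work under the hypotheses of 0.2. The $v_s$ are mutually orthogonal, so $v_s\to0$ weakly as $s\to\infty$.

**2.1. Notation.** Identify $L^2(N)\otimes L^2(A)$ with $L^2(M)$ by $\xi\otimes a\mapsto\xi a$. Left multiplication by $N$ acts on the first tensor factor, and right multiplication by $a\in A$ is $1\otimes a$. In the basis $\{u_g\}$ of $L^2(N)$, left multiplication by $x\in M$ is the matrix over $A$ with entries
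$$E_A(u_k^*xu_l)=\sigma_k^{-1}(x(kl^{-1})),\qquad k,l\in G. \tag{2.1.1}$$

Let $\mathcal Z$ be the abelian von Neumann algebra on $pL^2(M)=pL^2(N)\otimes L^2(A)$ generated by left multiplication by $B$ and right multiplication by $A$. Put
$$\mathcal D=\{T\in\mathcal B(pL^2(N))\mid T\otimes1\in\mathcal Z\}.$$
This is an abelian von Neumann algebra.

For $s\in\Lambda$ and $g\in G$, let $U_{s,g}$ be the unitary $\xi\mapsto v_s\xi u_g^*$ of $pL^2(N)$. On $pL^2(M)$ the same formula gives the unitary $U_{s,g}\otimes\sigma_g$, which normalizes $\mathcal Z$. Thus $U_{s,g}$ normalizes $\mathcal D$.

**2.2. Lemma.** *There exist $b\in B$ and $s_n\to\infty$ in $\Lambda$ such that $(v_{s_n}b^\circ v_{s_n}^*)$ is not escaping.*

*Proof.* First, $B\not\subset N$. Otherwise $pMp\subset N$, so $pap=E_N(pap)=\tau(a)p$ for all $a\in A$. For every projection $a\in A$ we would get
$$\tau(a)^2\tau(p)=\|apa\|_2^2\ge\|E_A(apa)\|_2^2=\tau(p)^2\tau(a).$$
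This is impossible because $A$ is diffuse.

Take $b\in B\setminus N$. Put $d=E_N(b^\circ b^{\circ*})\ne0$ and $\varphi(s)=\tau(dv_sdv_s^*)\geq 0$. For every finite non-empty $F\subset\Lambda$,
$$|F|^{-2}\sum_{s,t\in F}\varphi(t^{-1}s)=\Big\||F|^{-1}\sum_{s\in F}v_sdv_s^*\Big\|_2^2\ge\tau(d)^2 .$$
So $\varphi$ does not vanish at infinity. Choose $s_n\to\infty$ such that $\inf_n\varphi(s_n)>0$ and $z_n=v_{s_n}bv_{s_n}^*$ converges weakly to some $z\in B$.

By 1.4, $(z_n)$ is remote, so $z\in N$. Thus $x_n=z_n-z$ is a remote sequence in $B$ which tends weakly to $0$, and $x_n^\circ=v_{s_n}b^\circ v_{s_n}^*$.

Suppose that $(x_n^\circ)$ is escaping. Then so is $(x_n)$. By $1.3.2^\circ$, the sequence $b^*x_n=x_nb^*$ is remote. By $1.3.1^\circ$, so is $b^{\circ*}x_n=b^*x_n-E_N(b^*)x_n$. Now $1.3.3^\circ$, with $y=b^*$ and $x_n'=b^{\circ*}x_n$, gives $\|b^{\circ*}x_n\|_2\to0$.

On the other hand, $1.3.3^\circ$ with $y=b^\circ b^{\circ*}$ gives
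$$\|b^{\circ*}x_n\|_2^2=\langle dx_n,x_n\rangle+o(1)\ge\langle dx_n^\circ,x_n^\circ\rangle+o(1)=\varphi(s_n)+o(1).$$
The inequality holds because left multiplication by $d$ is positive and commutes with $E_N$. This contradicts the choice of $s_n$. Q.E.D.

**2.3. Proposition.** *$\mathcal D$ contains a non-zero Hilbert–Schmidt operator.*

*Proof.* With $b$ and $s_n$ as in 2.2, put $V_n=v_{s_n}$ and $z_n=V_nbV_n^*\in B$. After passing to a subsequence, there are $g_0\in G$ and $\varepsilon>0$ with $\|z_n^\circ(g_0)\|_2\ge\varepsilon$ for all $n$.

Choose a finite sum $y=\sum_{h\in F}a_hu_h$ with $a_h\in\mathcal A$, $\tau(a_h)=0$ and $\|y-b^\circ\|_2\le\varepsilon/2$. Put
$$c_n=(V_nyV_n^*)(g_0)=\sum_{h\in F}\sum_{g\in G}V_n(g)\overline{V_n(g_0^{-1}gh)}\,\sigma_g(a_h). \tag{2.3.1}$$
Then $\|c_n\|\le\|y\|$, $\tau(c_n)=0$ and $\|c_n-z_n^\circ(g_0)\|_2\le\varepsilon/2$.

The operators $\xi\mapsto z_n\xi c_n^*$ form a bounded sequence in $\mathcal Z$, which we may assume weakly convergent. Extend them by $0$ to $L^2(M)$. By $(2.1.1)$, their matrix entries are $\sigma_k^{-1}(z_n(kl^{-1}))c_n^*$. By 1.4, each entry is a product of two remote sequences in $A$, so its weak limit is a scalar. The limit operator is therefore $T\otimes1$, where $T\in\mathcal D$ and
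$$T_{k,l}=\lim_n\langle z_n(kl^{-1}),\sigma_k(c_n)\rangle .$$
We have $T\neq0$, because
$$|T_{e,g_0^{-1}}|=\lim_n|\langle z_n^\circ(g_0),c_n\rangle|\ge\varepsilon^2/2 .$$

For $c\in A$ and $\xi\in L^2(A)$, put $S_c\xi=(\langle\xi,\sigma_k(c)\rangle)_{k\in G}$. By $(1.1.1)$, the Gram matrix of $(\sigma_k(a_h))_k$ is convolution by a finitely supported function. So $S_{a_h}:L^2(A)\to\ell^2(G)$ is bounded, and clearly $\|S_{\sigma_g(a_h)}\|=\|S_{a_h}\|$.

For each $h$, the scalar coefficients in $(2.3.1)$ have $\ell^1$-norm at most $1$, by the Cauchy–Schwarz inequality. Hence $\|S_{c_n}\|\le L$ for all $n$, where $L=\sum_{h\in F}\|S_{a_h}\|$. By Fatou's lemma,
$$\sum_{k,l}|T_{k,l}|^2\le\liminf_n\sum_{g}\|S_{c_n}(z_n(g))\|^2\le L^2\|b\|_2^2 .$$
Q.E.D.

## 3. The conjugacy criterion

By 2.3, $\mathcal D$ contains a non-zero projection of finite rank, and hence a minimal projection $q$ of finite rank. Let $\mathcal K$ be the range of $q$. Call *cells* the ranges of the minimal projections of $\mathcal D$. Distinct cells are orthogonal, and the unitaries $U_{s,g}$ permute the cells.

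**3.1. Lemma.** *$1^\circ$. The cells are exactly the spaces $v_s\mathcal K$, $s\in\Lambda$, and they span $pL^2(N)$.*

*$2^\circ$. $\Sigma=\{g\in G\mid\mathcal Ku_g=\mathcal K\}$ is a finite normal subgroup of $G$.*

*$3^\circ$. $\mathcal K\subset N$, and $w'^*w=\sum_{k\in\Sigma}\langle w,w'u_k\rangle u_k$ for all $w,w'\in\mathcal K$.*

*Proof.* $1^\circ$. Let $r\in\mathcal D$ be the projection onto the closed span of the $v_s\mathcal K$. Then $r\otimes1$ commutes with $B$ and with the $v_s$, hence with $pMp$. So it is right multiplication by an element $a\in M$, which is unique because $M$ is a factor. It also commutes with right multiplication by $A$, so $a\in A'\cap M=A$. Thus $r\otimes1=1\otimes a$, which forces $r=1$.

$2^\circ$. By $1^\circ$, $\Sigma$ is the kernel of the right action of $G$ on the set of cells, so it is normal. Fix a unit vector $w\in\mathcal K$. The vectors $wu_g$, $g\in\Sigma$, lie in the compact unit sphere of $\mathcal K$, whereas $wu_g\to0$ weakly as $g\to\infty$. So $\Sigma$ is finite.

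$3^\circ$. The Fourier coefficient of $w'^*w\in L^1(N)$ at $g$ is $\langle w,w'u_g\rangle$. It vanishes for $g\notin\Sigma$, since then $\mathcal Ku_g\perp\mathcal K$. This gives the formula. In particular $w^*w$ is bounded, so $w\in N$. Q.E.D.

**3.2. Proof of 0.2 when $\Sigma=\{e\}$.** This case includes all ICC groups $G$, and it is the only one needed for 0.1.

Let $u\in\mathcal K$ be a unit vector. By $3.1.3^\circ$, $u^*u=1$ and $u^*\mathcal K\subset\mathbb C1$. So $u$ is a unitary of $N$ and $\mathcal K=\mathbb Cu$. Since $pu=u$, we get $p=1$.

The cells $\mathbb Cuu_g$ span $L^2(N)$, so there are no others. Hence $u^*v_su\in\mathbb Tu_{\delta(s)}$ for a homomorphism $\delta:\Lambda\to G$. It is onto by $3.1.1^\circ$. It is injective because $v_s$ is not a scalar for $s\ne e$.

Finally, $q\otimes1$ commutes with $B$, so its range $uL^2(A)$ is $B$-invariant. Thus $u^*Bu\subset A$. Equality holds because $B$ is maximal abelian. Q.E.D.

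**3.3. Proof of 0.2 in general.** We first show that $\mathcal K$ is still one dimensional.

The algebra $\mathcal Z_q=(q\otimes1)\mathcal Z$ is abelian and contains $1\otimes A$, so it lies in $\mathcal B(\mathcal K)\otimes A$. Let $g_n\to\infty$ in $G$. By $3.1.1^\circ$ there are $t_n\in\Lambda$ such that $U_{t_n,g_n}$ preserves $\mathcal K$. We may assume that the restrictions of these unitaries to $\mathcal K$ converge to a unitary $U$.

Since $\sigma$ is mixing, the conjugates of any $Z\in\mathcal Z_q$ by $U_{t_n,g_n}\otimes\sigma_{g_n}$ converge weakly to $U(\mathrm{id}\otimes\tau)(Z)U^*\otimes1$. This limit lies in $\mathcal Z_q$, so $(\mathrm{id}\otimes\tau)(Z)$ is a scalar by minimality of $q$. Applying this to $Z(1\otimes a)$ for all $a\in A$ gives $\mathcal Z_q=1\otimes A$. Thus there is a $*$-homomorphism $\phi:B\to A$ with
$$bw=w\phi(b),\qquad b\in B,\ w\in\mathcal K. \tag{3.3.1}$$

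Let $w,w'\in\mathcal K$ be unit vectors. By $(3.3.1)$, $wAw'^*$ commutes with $B$, so $wAw'^*\subset B$. By freeness, there is a non-zero projection $a\in A$ with $a\sigma_k(a)=0$ for all $k\in\Sigma\setminus\{e\}$. Then $aw'^*w'a=a$ by $3.1.3^\circ$. Hence $wa=(waw'^*)w'a\in w'A$, that is, $w\otimes a\in w'\otimes A$. This shows that $\mathcal K=\mathbb Cw$.

Consequently $wu_k=\kappa(k)w$ for a character $\kappa$ of $\Sigma$. By $3.1.1^\circ$, $\xi u_k=\kappa(k)\xi$ for all $\xi\in pL^2(N)$. Replacing $\xi$ by $\xi u_g$ shows that $\kappa$ is $\mathrm{Ad}(G)$-invariant. So $p_\kappa=|\Sigma|^{-1}\sum_k\overline{\kappa(k)}u_k$ is a central projection of $N$, and taking $\xi=p$ gives $p\le p_\kappa$.

By $3.1.3^\circ$, the element $u=|\Sigma|^{-1/2}w$ satisfies $u^*u=p_\kappa$, while $uu^*\le p$. Comparing traces, we find that $p=p_\kappa$ and that $u$ is a unitary of $Np$. This proves $(i)$.

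We saw that $uAu^*\subset B$, and $(3.3.1)$ gives the reverse inclusion. So $u^*Bu=pAp=A^\Sigma p$, which is $(ii)$.

The cells $\mathbb Cuu_g$, $g\Sigma\in G/\Sigma$, span $pL^2(N)$, and $(iii)$ follows as in 3.2. By $(iii)$, the projective representation of $G/\Sigma$ given by the $u_gp$ can be rescaled to a representation. Its $2$-cocycle, which is the one defined by $\kappa$, is thus a coboundary. Q.E.D.

## 4. Strong rigidity results

We now assume $(*)$ and $(**)$, identify $M_0$ with $pMp$ through $\theta$, and put $Q=L(H)$. It remains to move $L(\Lambda)$ into $N$.

**4.1. Notations and quoted results.** The base of $\sigma$ is a quotient of $\mathbb R$ with the standard Gaussian measure. This gives equivariant inclusions
$$A\subset A_1=L^\infty(\mathbb R^G)\subset A_2=L^\infty((\mathbb R^2)^G)=A_1\overline\otimes A_1,$$
where $A_1$ is the first tensor factor. Put $M_i=A_i\rtimes G$.

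Rotating every copy of $\mathbb R^2$ by the angle $t$ defines a continuous flow $\alpha_t$ on $M_2$. The reflection $(x,y)\mapsto(x,-y)$ defines an automorphism $\beta$. These automorphisms preserve the trace and fix $N$ pointwise. Moreover, $\beta$ fixes $M_1$ pointwise and $\beta\alpha_t=\alpha_{-t}\beta$.

The automorphism $\alpha=\alpha_{\pi/2}$ carries $A_1$ onto the second tensor factor. So $M_1\alpha(M_1)$ is total in $L^2(M_2)$, and
$$\tau(x\alpha(y))=\tau(E_N(x)E_N(y)),\qquad x,y\in M_1. \tag{4.1.1}$$

We use the following three results.

*(a). Intertwining* (2.1 and 2.3 in [Po1]; see Appendix C in [V] for the matrix form). Let $P\subset R$ be tracial von Neumann algebras with separable predual, $z\in R$ a non-zero projection, and $Q_0\subset zRz$ a von Neumann subalgebra with unit $z$. Then one of the following holds:

- There are unitaries $x_n\in Q_0$ with $\|E_P(yx_ny')\|_2\to0$ for all $y,y'\in R$.
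- There are $m\ge1$, a normal, possibly non-unital $*$-homomorphism $\psi:Q_0\to \mathbb M_m(P)$, and a non-zero partial isometry $w\in z\mathbb M_{1,m}(R)$, such that $xw=w\psi(x)$ for all $x\in Q_0$.

*(b). Relative property (T)* ([Jo]). For every $\varepsilon>0$ there are $\eta>0$ and a finite set $F\subset\Lambda$ with the following property. In any unitary representation of $\Lambda$, a unit vector moved less than $\eta$ by all elements of $F$ is moved less than $\varepsilon$ by all elements of $H$.

*(c). Gaussian hypercontractivity* ([N]). The Ornstein–Uhlenbeck operator $O_r$ with correlation $r\in(0,1)$ is a contraction from $L^{1+r^2}(\mathbb R^G)$ to $L^2(\mathbb R^G)$. For a projection $a\in A_1$ and $0<t<\pi/2$, this gives
$$\tau(a\alpha_t(a))=\|O_{\sqrt{\cos t}}\,a\|_2^2\le\tau(a)^{1+c},\qquad c=\frac{1-\cos t}{1+\cos t}>0 .$$

**4.2. Lemma.** *Let $P$ be $N$ or $M$, and let $R$ be $M$, $M_1$ or $M_2$. Let $f\in\mathbb M_m(P)$ be a projection, and let $x_n$ be unitaries of $f\mathbb M_m(P)f$ whose matrix entries are escaping. If $y\in f\mathbb M_m(R)$ satisfies $x_ny=yx_n'$ for a bounded sequence $(x_n')$ in $\mathbb M_m(P)$, then $y\in\mathbb M_m(P)$.*

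*Proof.* Write $P=D\rtimes G$ and $R=\tilde D\rtimes G$. Let $a,a'\in\tilde D\ominus D$ depend on finitely many coordinates. Then $E_D(a\sigma_g(a'))=0$ for all but finitely many $g$, and for $x\in P$ we have
$$E_P(axa')=\sum_gx(g)E_D(a\sigma_g(a'))u_g .$$
This tends to $0$ in $\|\cdot\|_2$ along any escaping sequence.

The elements $u_ka$ are total in $L^2(R)\ominus L^2(P)$, and so are the elements $a'u_l$. Working entry by entry, we obtain $\|E(y_1x_ny_2)\|_1\to0$ whenever $E(y_1)=E(y_2)=0$, where $E$ is the expectation of $\mathbb M_m(R)$ onto $\mathbb M_m(P)$.

The element $y_0=y-E(y)$ also satisfies $x_ny_0=y_0x_n'$. Therefore
$$\|y_0\|_2^2=\langle x_ny_0,y_0x_n'\rangle\le\|x_n'\|\,\|E(y_0^*x_ny_0)\|_1\to0 .$$
Q.E.D.

**4.3. Proposition.** *There is a partial isometry $w\in M$ with $ww^*=p$ and $w^*L(\Lambda)w\subset N$.*

*Proof.* Apply $(b)$ to the representation $\xi\mapsto v_s\xi\alpha_t(v_s)^*$ on $pL^2(M_2)\alpha_t(p)$ and to the vector $p\alpha_t(p)$. We get
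$$\sup_{h\in H}\|v_h\alpha_t(v_h)^*-p\|_2\to0\quad\text{as } t\to0.$$
Let $W_t\in pM_2\alpha_t(p)$ be the element of minimal $\|\cdot\|_2$ in the closed convex hull of $\{v_h\alpha_t(v_h)^*\mid h\in H\}$. It is $H$-invariant, so
$$\|W_t\|\le1,\qquad xW_t=W_t\alpha_t(x)\ \ (x\in Q),\qquad\lim_{t\to0}\|W_t-p\|_2=0 .$$
Below, $\tau_m=\mathrm{Tr}\otimes\tau$ denotes the trace on $m\times m$ matrices.

*Step 1: $Q$ contains an escaping sequence of unitaries.* If not, $(a)$ gives $\psi:Q\to\mathbb M_m(A)$ and a non-zero partial isometry $w\in p\mathbb M_{1,m}(M)$ with $xw=w\psi(x)$. Fix $t\in(0,\pi/2)$ so small that the contraction $W=w^*W_t\alpha_t(w)$ has $\tau_m(W)\ne0$. We have $\psi(p)W=W$ and $\psi(x)W=W\alpha_t(\psi(x))$ for $x\in Q$.

Let $\varepsilon>0$. As $Q$ is diffuse, $\psi(p)$ is a finite sum of projections $f_j\in\psi(Q)$ with $\tau_m(f_j)\le\varepsilon$. Let $a_j\in A$ be the indicator of the set where the matrix valued function $f_j$ is non-zero. Then $\tau(a_j)\le\tau_m(f_j)$. Since $W=\sum_jf_jW\alpha_t(f_j)$, we obtain from $(c)$
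$$|\tau_m(W)|\le\sum_j\|\alpha_t(f_j)f_j\|_1\le m\sum_j\tau(a_j\alpha_t(a_j))\le m\sum_j\tau(a_j)^{1+c}\le m^2\varepsilon^c .$$
For small $\varepsilon$ this is a contradiction.

By 4.2, it follows that $Q'\cap pM_2p\subset M$.

*Step 2: for every non-zero projection $z\in Q'\cap pMp$, there is a non-zero $W\in zM_2\alpha(z)$ with $xW=W\alpha(x)$ for all $x\in Q$.* Call $t$ *good* if this holds with $\alpha_t$ in place of $\alpha$. All small $t$ are good, as $zW_t\alpha_t(z)$ shows.

Suppose $W$ works for $t$. Then $W'=\alpha_t(\beta(W)^*W)$ lies in $zM_2\alpha_{2t}(z)$ and satisfies $xW'=W'\alpha_{2t}(x)$. The element $WW^*$ commutes with $Q$, so it lies in $M$ and is fixed by $\beta$. Hence $\|W'\|_2=\|WW^*\|_2\ne0$. Thus $2t$ is good, and by iteration so is $\pi/2$.

*Step 3: there is a partial isometry $w\in M$ with $ww^*=p$ and $w^*Qw\subset N$.* Let $z$ and $W$ be as in Step 2. Apply $(a)$ to $Qz$ and $N\subset M_1$.

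Suppose the first alternative holds, with unitaries $x_n\in Qz$. By $(4.1.1)$, for $y_1,\dots,y_4\in M_1$,
$$\langle x_n\,y_1\alpha(y_2)\,\alpha(x_n)^*,\;y_3\alpha(y_4)\rangle=\tau\big(E_N(y_3^*x_ny_1)\,E_N(y_2x_n^*y_4^*)\big)\to0 .$$
By totality, $\|W\|_2^2=\langle x_nW\alpha(x_n)^*,W\rangle\to0$, which is absurd.

So we get $\psi:Qz\to\mathbb M_m(N)$ and a non-zero partial isometry $w_1\in z\mathbb M_{1,m}(M_1)$ with $xw_1=w_1\psi(x)$. The unitaries $\psi(v_hz)$ of $\psi(z)\mathbb M_m(N)\psi(z)$ commute with $w_1^*w_1$, and they tend weakly to $0$ as $h\to\infty$ in $H$. By 4.2, $w_1^*w_1\in\mathbb M_m(N)$, and therefore $w_1^*Qw_1\subset\mathbb M_m(N)$. Also, $w_1w_1^*\le z$ commutes with $Q$, so it lies in $Q'\cap pMp$.

Since $z$ was arbitrary, a maximal family of such partial isometries $w_i\in\mathbb M_{1,m_i}(M_1)$ with orthogonal left supports satisfies $\sum_iw_iw_i^*=p$. The traces of the projections $w_i^*w_i$ add up to $\tau(p)\le1$, and $N$ is a II₁ factor. So there are partial isometries $r_i\in\mathbb M_{m_i,1}(N)$ with $r_ir_i^*=w_i^*w_i$ and with the $r_i^*r_i$ mutually orthogonal.

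Then $w=\sum_iw_ir_i\in M_1$ satisfies $ww^*=p$ and $w^*Qw\subset N$. For the escaping unitaries $x_n$ of Step 1 we have $x_nw=w(w^*x_nw)$. So $w\in M$ by 4.2.

*Step 4: $w^*L(\Lambda)w\subset N$.* Put $v_s'=w^*v_sw$. The set $S=\{s\in\Lambda\mid v_s'\in N\}$ is a group containing $H$. Suppose that $sSs^{-1}\cap S$ contains a sequence $h_n\to\infty$. Then $(v_{h_n}')$ is escaping and $v'_{h_n}v_s'=v_s'v'_{s^{-1}h_ns}$. So $s\in S$ by 4.2. By wq-normality, $S=\Lambda$. Q.E.D.

**4.4. Proof of 0.1.** Let $w$ be given by 4.3. The isomorphism $w^*\theta(\cdot)w$ identifies $M_0$ with $p'Mp'$, where $p'=w^*w\in N$, and it carries $L(\Lambda)$ into $p'Np'$. Since $G$ is ICC, 3.2 applies and gives $p'=1$. Hence $p=1$.

It also gives a unitary $u\in M$ and an isomorphism $\delta:\Lambda\simeq G$ such that
$$u^*\theta(B)u=A,\qquad u^*\theta(v_s)u=\gamma(\delta(s))u_{\delta(s)},$$
with $\gamma(g)\in\mathbb T$. The second formula shows that $\gamma$ is a character. The trace preserving isomorphism $u^*\theta(\cdot)u:B\to A$ is implemented by an isomorphism $\Delta:(Y,\nu)\simeq(X,\mu)$. The second formula then gives $\Delta\circ\rho_s=\sigma_{\delta(s)}\circ\Delta$. Q.E.D.

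**4.5. Malleable clustering actions.** In (7.1 and 7.1′ of [Po2]) the theorem is also stated for an ICC group $G$ and a clustering action $\sigma$ which need not be Bernoulli, in either of the following cases.

- $\sigma$ is sub s-malleable and $\Lambda\in w\mathcal T_0$.
- $\sigma$ is sub malleable, and $\Lambda$ has a w-rigid wq-normal subgroup which acts ergodically on $Y$ and has infinite conjugation orbits on $\Lambda\setminus\{e\}$. This includes all w-rigid ICC groups $\Lambda$.

For these actions we use, in place of 4.3, the same external result as ([Po2]), namely (5.3 and 5.3′ in [Po1]). It states that in either case, if $\sigma$ is mixing and $M_0=pMp$ with $p\in L(G)$, then a unitary of $pMp$ conjugates $L(\Lambda)$ into $pL(G)p$. Sections 1–3 hold for every clustering action, so 4.4 applies unchanged. The conclusion of 0.1 thus holds in these cases as well.

## References

[B] R. Boutonnet: *W\*-superrigidity of mixing Gaussian actions of rigid groups*, Adv. Math. **244** (2013); arXiv:1209.6227.

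[I1] A. Ioana: *Rigidity results for wreath product II₁ factors*, J. Funct. Anal. **252** (2007); math.OA/0606574.

[I2] A. Ioana: *W\*-superrigidity for Bernoulli actions of property (T) groups*, J. Amer. Math. Soc. **24** (2011); arXiv:1002.4595.

[IPV] A. Ioana, S. Popa, S. Vaes: *A class of superrigid group von Neumann algebras*, Ann. of Math. **178** (2013); arXiv:1007.1412.

[Jo] P. Jolissaint: *On property (T) for pairs of topological groups*, Enseign. Math. **51** (2005), 31–45.

[KV] A. S. Krogager, S. Vaes: *A class of II₁ factors with exactly two group measure space decompositions*, J. Math. Pures Appl. **108** (2017); arXiv:1512.06677.

[N] E. Nelson: *The free Markoff field*, J. Funct. Anal. **12** (1973), 211–227.

[NeSt] S. Neshveyev, E. Størmer: *Ergodic theory and maximal abelian subalgebras of the hyperfinite factor*, J. Funct. Anal. **195** (2002), 239–261.

[Po1] S. Popa: *Strong rigidity of II₁ factors arising from malleable actions of w-rigid groups, I*, Invent. Math. **165** (2006), 369–408; math.OA/0305306.

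[Po2] S. Popa: *Strong rigidity of II₁ factors arising from malleable actions of w-rigid groups, II*, Invent. Math. **165** (2006), 409–451; math.OA/0407103.

[V] S. Vaes: *Rigidity results for Bernoulli actions and their von Neumann algebras (after Sorin Popa)*, Séminaire Bourbaki, exp. 961, Astérisque **311** (2007); math.OA/0603434.
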